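\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}

\title[Forms on globally $F$-regular threefolds]{On pluridifferential forms on smooth globally $F$-regular threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jovinelly, Lehmann and Riedl conjectured that a smooth projective globally $F$-regular variety has no nonzero pluridifferential forms. We prove their conjecture for threefolds in characteristic $p>7$, and for threefolds with nef anticanonical divisor in every characteristic. We also show that a smooth globally $F$-regular Fano variety of dimension $3\le n\le 2p-2$ has no nonzero forms of degree $n-1$.
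\end{abstract}

\maketitle

\section{Introduction}

Globally $F$-regular varieties are the analogue in positive characteristic of varieties of Fano type. Over the complex numbers, a smooth variety of Fano type is rationally connected, so no tensor power of its cotangent bundle has a nonzero section. In characteristic $p$, differential forms are a real obstruction to finding very free curves, as Koll\'ar showed with inseparable covers \cite{Kol95}.

Jovinelly, Lehmann and Riedl recently proved that projective globally $F$-regular varieties are rationally chain connected \cite{JLR26}. They call such a variety \emph{superior} if its smooth locus $U$ satisfies $H^0(U,\Omega_U^{\otimes m})=0$ for all $m\geq 1$. Singular globally $F$-regular varieties need not be superior, but they conjecture that the smooth ones always are \cite[Conjecture 5.3]{JLR26}; compare \cite[Conjecture 3.7]{LT26} for Fano varieties.

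The first nontrivial case is dimension three. There the conjecture follows from \cite{KT} for Fano threefolds, and from \cite[Theorem 0.2]{GLP15} when $p\geq 11$ and there is a Mori contraction to a curve or a surface. The Minimal Model Program does not reduce the problem to these cases, since it may end with a singular Fano threefold. We avoid it and prove the following.

\begin{thm}[See Theorem \ref{t-threefolds}]\label{t-main}
Let $X$ be a smooth projective globally $F$-regular threefold over an algebraically closed field of characteristic $p>0$. Suppose that $p>7$ or that $-K_X$ is nef. Then
$$H^0(X,\Omega_X^{\otimes m})=0\quad\text{for all } m\geq 1.$$
\end{thm}

The proof passes through characteristic zero by means of a lifting theorem for threefolds with an anticanonical K3 surface.

\begin{thm}[See Theorem \ref{t-lift}]\label{t-lift-intro}
Let $X$ be a smooth projective threefold over an algebraically closed field $k$ of characteristic $p>0$, with $H^i(X,\mO_X)=0$ for $i>0$. Let $R\in|-K_X|$ be smooth and compatibly Frobenius split, and assume that $H^0(X,\Omega^2_X)\to H^0(R,\Omega^2_R)$ is injective. Then $(X,R)$ has a projective lifting $(\cX,\cR)$ over $W(k)$ such that every line bundle on $R$ extends to $\cR$.
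\end{thm}

Several other conditions are equivalent to being superior \cite[Theorem 1.3]{JLR26}, so Theorem \ref{t-main} has the following consequence.

\begin{cor}
A threefold as in Theorem \ref{t-main} contains a very free curve, possibly of positive genus, and has no nontrivial purely inseparable crepant cover.
\end{cor}

In higher dimension our argument applies to forms of degree $n-1$, which are the ones that occur on Koll\'ar's covers.

\begin{thm}[See Theorem \ref{t-fano}]\label{t-fano-intro}
Let $X$ be a smooth globally $F$-regular Fano variety of dimension $n$ in characteristic $p$. If $3\leq n\leq 2p-2$, then $H^0(X,\Omega_X^{n-1})=0$.
\end{thm}

We do not settle the conjecture in dimension at least four, nor for threefolds with $p\leq 7$ and $-K_X$ not nef. For the latter we obtain a necessary condition for failure when $p$ is odd. We also make no claim about very free \emph{rational} curves.

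\subsection{Sketch of the proof}
A form of degree $n-1$ on $X$ is a vector field twisted by $K_X$. Following Wahl \cite{Wah83}, we regard it as a derivation of degree $-1$ of the anticanonical ring. In Section \ref{s-action} we use a Frobenius splitting to find a slice for this derivation. The slice gives a smooth anticanonical divisor $R$ and an action of $\mu_p$ which fixes $R$ pointwise. Since $\mu_p$ is infinitesimal, it acts trivially on de Rham cohomology, and hence on the deformations of $(X,R)$.

In Section \ref{s-lift} we lift $(X,R)$. The action lifts with it and becomes an automorphism of order $p$ in characteristic zero which still acts trivially on deformations. In Section \ref{s-zero} we show that such an automorphism is very restrictive: if $N$ is the normal bundle of the fixed divisor and $p$ is odd, then $N^j$ has no sections for $1\leq j\leq p-1$. Indeed, a section would produce a ruling of the quotient with the fixed divisor as a rational section. On the other hand, a big line bundle on a K3 surface has an effective multiple of order at most $8$ (Lemma \ref{l-K3}). Section \ref{s-main} combines these facts.

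\section{Preliminaries}

\subsection{Notation}
We fix an algebraically closed field $k$ of characteristic $p>0$ and write $W=W(k)$ and $W_m=W/p^m$. Let $X$ be a smooth variety and $R\subset X$ a smooth divisor. A \emph{lifting} of $(X,R)$ is a smooth scheme together with a smooth relative divisor which reduce to $(X,R)$. Across a small extension, the obstruction to lifting lies in $H^2(X,T_X(-\log R))$, and the liftings form a torsor under $H^1(X,T_X(-\log R))$. An action of $\mu_p$ on $X$ is a $\Z/p$-grading of the sheaf of algebras $\mO_X$. We call the degrees \emph{weights}.

Let $Z^1_X$ be the sheaf of closed one-forms, $\iota\colon Z^1_X\to\Omega^1_X$ the inclusion and $C$ the Cartier operator. The following sequences of abelian sheaves are exact on the \'etale site (see \cite[Chapter 0]{Ill79} and \cite[III.4.14]{Mil80}):
\begin{gather}
0\to\mO_X\xrightarrow{F}\mO_X\xrightarrow{d}Z^1_X\xrightarrow{C}\Omega^1_X\to0,\label{e-add}\\
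1\to\mO_X^\times\xrightarrow{p}\mO_X^\times\xrightarrow{\dlog}Z^1_X\xrightarrow{\iota-C}\Omega^1_X\to0.\label{e-mult}
\end{gather}
Let $\tau$ be a $p$-linear endomorphism of a finite-dimensional $k$-vector space $V$. We use the standard facts that $\tau-1$ is surjective, that $\ker(\tau-1)\otimes_{\mathbb F_p}k\to V$ is injective, and that the last map is bijective if $\tau$ is injective.

\subsection{Globally $F$-regular varieties}
We collect the results that we need from the literature.

\begin{thm}\label{t-facts}
Let $X$ be a smooth projective globally $F$-regular variety of dimension $n$ over $k$.
\begin{enumerate}
\item The divisor $-K_X$ is big, and $H^i(X,M)=0$ for every nef line bundle $M$ and every $i>0$ \cite[Theorem 4.3]{SS10}, \cite[Corollary 4.3]{Smi00}.
\item Every quotient of $T_X$ has pseudo-effective first Chern class. The variety $X$ is superior if and only if every quotient with numerically trivial first Chern class is a torsion sheaf \cite[Theorems 3.6 and 1.3]{JLR26}.
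\item Let $R$ be a smooth divisor, possibly empty. The Hodge-to-de Rham spectral sequence of $\Omega^\bullet_X(\log R)$ degenerates at $E_1$, and $H^j(X,\Omega^i_X(\log R)\otimes M^{-1})=0$ for $M$ ample and $i+j<n$ \cite[Theorems A and B]{IY26}.
\end{enumerate}
\end{thm}

For $p\geq n$, part (3) already follows from \cite{DI87} and \cite[Lemma 5.2.2]{AZ21}. For $R=\emptyset$ it is due to Petrov \cite{Pet25}.

\begin{lem}\label{l-forms}
Let $X$ be as in Theorem \ref{t-facts}. Then $H^0(X,\Omega^1_X)=0$. If $X$ is not superior, then $H^0(X,\Omega_X^r)\neq0$ for some $2\leq r\leq n-1$.
\end{lem}

\begin{proof}
A numerically trivial line bundle $M$ has $h^0(M)=\chi(M)=\chi(\mO_X)=1$ by Theorem \ref{t-facts}(1), so it is trivial. All global one-forms are closed by Theorem \ref{t-facts}(3). Since $H^1(X,\mO_X)=0$, the sequence \eqref{e-add} shows that $C$ is injective, and so bijective, on $H^0(X,\Omega^1_X)$. This space is therefore spanned by the fixed vectors of $C$. By \eqref{e-mult} these form the group $\Pic(X)[p]$, which is zero.

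If $X$ is not superior, then $T_X$ has a quotient of rank $r\geq1$ with numerically trivial, hence trivial, determinant. Its dual gives a nonzero $r$-form. We have just excluded $r=1$, and $r\neq n$ because $-K_X$ is big.
\end{proof}

\subsection{Big divisors on K3 surfaces}
The next lemma is a K3 analogue of the bound of Chen and Chen for the eighth anti-plurigenus of a weak $\mathbb Q$-Fano threefold \cite{CC08}. Like theirs, it rests on Reid's Riemann--Roch formula.

\begin{lem}\label{l-K3}
Let $N$ be a big line bundle on a K3 surface $S$ in characteristic zero. Then $H^0(S,N^j)\neq0$ for some $1\leq j\leq 8$.
\end{lem}

\begin{proof}
The positive part of $N$ is semiample and defines a contraction $S\to S_0$ to a K3 surface with Du Val singularities. The image $H$ of $N$ is an ample Weil divisor. For $m\geq1$ we have $h(m):=h^0(S,N^m)=h^0(S_0,mH)=\chi(S_0,mH)$ by Kawamata--Viehweg vanishing. By \cite[Theorem 9.1]{Rei87} and \cite[Section 4]{ABR02}, there are finitely many pairs of integers $(b_i,r_i)$, with $0<b_i\leq r_i/2$, such that
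$$h(m)=2+\frac{m^2H^2}{2}-\sum_i\frac{\overline{mb_i}\,(r_i-\overline{mb_i})}{2r_i},$$
where the bar denotes the residue modulo $r_i$. Put
$$\sigma=\sum_i b_i,\qquad e=H^2+\sum_i \frac{b_i^2}{r_i},\qquad g(y)=\sum_i\max(b_iy-r_i,0).$$
Substituting $\overline{mb_i}=mb_i-\lfloor mb_i/r_i\rfloor r_i$ gives
$$h(m)=2+\frac{m^2e}{2}-\frac{m\sigma}{2}-\sum_{t\geq1}t\,g(m/t).$$
The function $g$ is convex, vanishes for $y\leq2$, has slopes at most $\sigma$, and satisfies $t\,g(m/t)\in\Z$.

Suppose that $h(1)=\dots=h(8)=0$. The first two equations give $\sigma=6$ and $e=2$. The others become $g(3)=2$, $g(4)=6$, $g(6)=16$ and
\begin{gather*}
g(5)+2g(\tfrac52)=12,\qquad g(7)+2g(\tfrac72)+3g(\tfrac73)=30,\\
g(8)+3g(\tfrac83)=30.
\end{gather*}
Convexity gives $g(5)\leq11$ and $2g(\frac52)\leq2$, so $2g(\frac52)$ is $1$ or $2$.

If $2g(\frac52)=2$, then $g(5)=10$. Hence $g$ is linear on $[2,3]$, on $[3,5]$, and on $[5,\infty)$, where it has slope $6$. This gives $g(7)+2g(\frac72)+3g(\frac73)=22+8+2$, a contradiction.

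Thus $g(\frac52)=\frac12$ and $g(5)=11$. By convexity, $3g(\frac73)\leq1$, $3g(\frac83)\leq3$, $2g(\frac72)\leq 8$, and $g(7)$ is $21$ or $22$.

If $g(7)=22$, then $g(8)=28$ and $g(\frac83)=\frac23$. Then $g$ is linear on $[\frac83,4]$, so $2g(\frac72)=8$ and $g(\frac73)=0$. Convexity now gives $g(\frac52)\leq\frac13$, a contradiction.

If $g(7)=21$, then $g(8)\leq27$, and the three upper bounds above must be equalities, with $g(8)=27$. So the slopes of $g$ are $0,1,3,4,5,6$, with breaks at $2,\frac52,3,4,7$. The pair $(b_i,r_i)$ contributes a jump $b_i$ in the slope at $r_i/b_i$. Therefore
$$\sum_i\frac{b_i^2}{r_i}=\frac12+\frac45+\frac13+\frac14+\frac17=\frac{851}{420}>2=e,$$
which contradicts $H^2>0$.
\end{proof}

\section{Forms of degree $n-1$ and actions of $\mu_p$}\label{s-action}

In this section we turn a differential form into a group action.

\begin{prop}\label{p-action}
Let $X$ be a smooth projective globally $F$-regular variety of dimension $n\geq3$ with $H^0(X,\Omega_X^{n-1})\neq0$. Then there are a smooth connected divisor $R\in|-K_X|$ and an action of $\mu_p$ on $X$ such that:
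\begin{enumerate}
\item $R$ is compatibly Frobenius split;
\item $\mu_p$ fixes $R$ pointwise and has weight $1$ on its conormal bundle;
\item $\mu_p$ acts trivially on $H^q(X,T_X(-\log R))$ for all $q$;
\item if $n=3$, then $H^0(X,\Omega^2_X)\to H^0(R,\Omega^2_R)$ is injective.
\end{enumerate}
\end{prop}

\begin{proof}
Put $L=\omega_X^{-1}$ and let $\alpha$ be a nonzero $(n-1)$-form. Since $\Omega^{n-1}_X=T_X\otimes L^{-1}$, it gives a map $\varphi\colon L\to T_X$. If $\varphi$ vanished along a nonzero effective divisor $E$, then $T_X/L(E)$ would have first Chern class $-E$, against Theorem \ref{t-facts}(2). So $\varphi$ has no zeros in codimension one. The same theorem gives $H^0(X,T_X\otimes L^{-p})=0$, because $L$ is big.

\emph{Step 1: a derivation.} Let $\cB=\bigoplus_{m\in\Z}L^m$. Its derivations of degree $m$ are the sections of $\mathrm{At}(L)\otimes L^m$, where
$$0\to\mO_X\to\mathrm{At}(L)\to T_X\to0$$
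is the Atiyah sequence. As $H^1(X,L^{-1})=H^{n-1}(X,\mO_X)^\vee=0$, the section $\varphi$ lifts to a derivation $D$ of $\cB$ of degree $-1$. The derivation $D^p$ has degree $-p$. It is zero, because $H^0(X,T_X\otimes L^{-p})$ and $H^0(X,L^{-p})$ vanish.

\emph{Step 2: a slice.} By duality, a section $s\in H^0(X,L^{p-1})$ defines a map $\sigma_s\colon F_*\mO_X\to\mO_X$. We claim that
\begin{equation}\label{e-claim}
D^{p-1}s=0\quad\Longrightarrow\quad\sigma_s(1)=0.
\end{equation}
We work at the generic point, with $K=k(X)$. Choose $x\in K$ with $Dx\neq0$. The last nonzero term of the sequence $Dx,D^2x,\dots$ is killed by $D$ and has degree prime to $p$. Multiplying a power of it by a $p$-th power, we get a nonzero rational section $a$ of $L$ with $Da=0$.

The derivation $aD$ of $K$ is nonzero and its $p$-th power is zero. So there is a $p$-basis $x_1,\dots,x_n$ of $K$ with $aD=\partial_1$. Write $a^{-1}=u\,dx_1\wedge\dots\wedge dx_n$. Then $\alpha=u\,dx_2\wedge\dots\wedge dx_n$. This form is closed by Theorem \ref{t-facts}(3), so $\partial_1u=0$. If $s=ga^{p-1}$, then $D^{p-1}s=\partial_1^{p-1}g$. By the local formula for the trace of Frobenius \cite[Section 1.3]{BK05},
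$$\sigma_s(1)^p=(-1)^n\,\partial_1^{p-1}\cdots\partial_n^{p-1}(gu^{1-p}).$$
Since $\partial_1u=0$, the claim follows.

Now choose $s$ with $\sigma_s(1)=1$. Then $c=D^{p-1}s$ is a nonzero constant, and $w=c^{-1}D^{p-2}s\in H^0(X,L)$ satisfies
$$Dw=1.$$
Let $R$ be the zero divisor of $w$. Write $w=te$ locally, where $e$ generates $L$. Along $R$, the equation $Dw=1$ reads $\varphi(e)(t)=1$. Thus $R$ is smooth and $\varphi$ is transverse to it. It is connected because $H^1(X,L^{-1})=0$.

We have $D^{p-1}w^{p-1}=-1$, so $D^{p-1}$ kills $s+cw^{p-1}$. By \eqref{e-claim}, a constant multiple of $w^{p-1}$ is a splitting. Such a splitting is compatible with $R$ \cite[Theorem 1.4.10]{BK05}, which proves (1).

\emph{Step 3: the action.} Hochschild's formula gives $(wD)^p=wD$. Hence the vector field $\xi=\varphi(w)$ satisfies $\xi^p=\xi$, and its eigensheaves define an action of $\mu_p$. We have $\xi(\mO_X)\subset(t)$ and $\xi(t)\equiv t$ modulo $t^2$. This proves (2).

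By Cartan's formula, the Lie derivative along $\xi$ is homotopic to zero on $\Omega^\bullet_X(\log R)$. By Theorem \ref{t-facts}(3) it then acts as zero on every $H^q(X,\Omega^i_X(\log R))$, so these spaces have weight zero. In particular, a generator of the trivial bundle $\Omega^n_X(\log R)$ is invariant. Contraction with it is an equivariant isomorphism $T_X(-\log R)\cong\Omega^{n-1}_X(\log R)$, and (3) follows.

Finally, let $n=3$. A two-form which restricts to zero on $R$ corresponds to a map $\varphi'\colon L\to T_X(-\log R)$. The section $\varphi\wedge\varphi'$ lies in $H^0(X,\Omega^1_X\otimes L^{-1})$. Multiplication by $w$ embeds this space in $H^0(X,\Omega_X^1)=0$. So $\varphi'=h\varphi$ for a rational function $h$. As $\varphi$ has no zeros in codimension one, $h$ is constant. As $\varphi$ is transverse to $R$, we get $h=0$.
\end{proof}

\section{Liftability of threefolds with an anticanonical K3 surface}\label{s-lift}

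The obstruction space of the pair $(X,R)$ need not vanish. We get around this by lifting a relative Brauer group along with the pair. The idea of steering a lifting by flat cohomology classes comes from the theory of canonical liftings of Calabi--Yau varieties; see \cite{AM77} and \cite{BT24}.

\subsection{The lifting theorem}

\begin{thm}\label{t-lift}
Let $X$ be a smooth projective threefold over $k$ with $H^i(X,\mO_X)=0$ for $i>0$. Let $R\in|-K_X|$ be smooth and compatibly Frobenius split, and assume that $H^0(X,\Omega^2_X)\to H^0(R,\Omega^2_R)$ is injective. Then $(X,R)$ has a projective lifting $(\cX,\cR)$ over $W$ such that $\Pic(\cR)\to\Pic(R)$ is bijective.
\end{thm}

\begin{proof}
Write $I=\mO_X(-R)\cong\omega_X$, $T=T_X(-\log R)$ and
$$\Omega^i_c=\ker(\Omega^i_X\to\Omega^i_R)=\Omega^i_X(\log R)(-R).$$
Then $H^i(I)=0$ for $i\leq2$ and $H^3(I)=k$. It follows that $R$ is a K3 surface. By Serre duality, contraction gives perfect pairings
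\begin{equation}\label{e-serre}
H^q(T)\times H^{3-q}(\Omega^1_c)\to H^3(I)=k.
\end{equation}
All cohomology in this proof is \'etale. For a lifting $(X_m,R_m)$ over $W_m$, put $\cU_m=\ker(\mO^\times_{X_m}\to\mO^\times_{R_m})$. Let $\nu=\cU_1/\cU_1^p$.

\emph{Step 1: the map}
$$\dlog\colon H^i(\nu)\otimes_{\mathbb F_p}k\to H^i(\Omega^1_c)$$
\emph{is injective for all $i$ and bijective for $i=1$.}

\'Etale locally $X$ retracts onto $R$. So restriction maps each term of \eqref{e-add} and \eqref{e-mult} onto the corresponding term for $R$. Let $Z^1_c$ be the sheaf of closed forms in $\Omega^1_c$. Taking kernels gives exact sequences
$$0\to I\xrightarrow{F}I\to Z^1_c\xrightarrow{C}\Omega^1_c\to0,\qquad 0\to\nu\to Z^1_c\xrightarrow{\iota-C}\Omega^1_c\to0.$$
Since $R$ is compatibly split, $F$ is injective on $H^i(I)$, hence bijective. So $C\colon H^i(Z^1_c)\to H^i(\Omega^1_c)$ is bijective for all $i$. Let $\tau=\iota\circ C^{-1}$, a $p$-linear endomorphism of $H^i(\Omega^1_c)$. As $\tau-1$ is surjective, the second sequence identifies $H^i(\nu)$ with $\ker(\tau-1)$. This gives the injectivity.

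The kernel of $\iota\colon H^1(Z^1_c)\to H^1(\Omega^1_c)$ is a quotient of $H^0(d\Omega^1_c)\subset H^0(\Omega^2_c)$, which vanishes by hypothesis. So $\tau$ is injective for $i=1$, and Step 1 is proved.

We now construct, by induction on $m$, compatible liftings $(X_m,R_m)$ such that
\begin{equation}\label{e-ind}
H^2(\cU_m)\to H^2(\cU_1)\quad\text{is bijective.}
\end{equation}
For any lifting, the sequences
\begin{equation}\label{e-U}
0\to I\xrightarrow{1+p^m(\cdot)}\cU_{m+1}\to\cU_m\to1
\end{equation}
show that the map in \eqref{e-ind} is injective, and that $H^1(\cU_m)\to H^1(\cU_1)$ is bijective.

\emph{Step 2: if $(X_m,R_m)$ satisfies \eqref{e-ind}, then it lifts to $W_{m+1}$.}

Let $o\in H^2(T)$ be the obstruction. By \eqref{e-serre} and Step 1, it is enough to prove that $o\cup\dlog\eta=0$ for every $\eta\in H^1(\nu)$. Let $\mathcal K_m$ be the complex $\cU_m\xrightarrow{p}\cU_m$ in degrees $0$ and $1$. The five lemma and \eqref{e-ind} give
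$$H^2(\mathcal K_m)\cong H^2(\mathcal K_1)=H^1(\nu).$$
Since $X$ is projective, \v Cech cohomology computes \'etale cohomology \cite[III.2.17]{Mil80}. So on some affine \'etale cover, $\eta$ is represented by a $2$-cocycle $c$ and a $1$-cochain $u$ of $\cU_m$, with $c^p$ equal to the coboundary of $u$. Its image in $H^1(\Omega^1_c)$ is the class of $\dlog u$.

Lift each member of the cover, with its divisor, to $W_{m+1}$, and lift the gluing maps to isomorphisms $g_{ij}$. Then $g_{ij}g_{jk}=(1+p^m\xi_{ijk})g_{ik}$, where $\xi$ represents $o$. Lift $c$ and $u$ to cochains $\tilde c$ and $\tilde u$, using the chart given by the first index. Let $\partial$ be the \v Cech differential formed with the $g_{ij}$; for instance $(\partial\tilde u)_{ijk}=g_{ij}(\tilde u_{jk})\,\tilde u_{ik}^{-1}\,\tilde u_{ij}$. Expanding gives
$$(\partial\partial\tilde u)_{ijkl}=\frac{g_{ij}g_{jk}(\tilde u_{kl})}{g_{ik}(\tilde u_{kl})}=1+p^m\,\frac{\xi_{ijk}(u_{kl})}{u_{kl}}.$$
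Write $\tilde c^{\,p}/\partial\tilde u=1+p^mv$, with $v$ a $2$-cochain of $I$. The cochain $\partial\tilde c$ takes values in $1+p^mI$, a group killed by $p$. Applying $\partial$, we find that $-\xi\cup\dlog u$ is the coboundary of $v$. Thus $o\cup\dlog\eta=0$.

\emph{Step 3: the lifting to $W_{m+1}$ can be chosen to satisfy \eqref{e-ind}.}

Given a lifting, \eqref{e-U} has a connecting map $\beta\colon H^2(\cU_m)\to H^3(I)=k$, and we need $\beta=0$. By \eqref{e-ind}, we may view $\beta$ as a homomorphism on $H^2(\cU_1)/p$, which is a subgroup of $H^2(\nu)$.

Changing the lifting by $\zeta\in H^1(T)$ replaces $g_{ij}$ with $(1+p^m\zeta_{ij})g_{ij}$. For a cocycle $c$, this multiplies $(\partial\tilde c)_{ijkl}$ by $1+p^m\zeta_{ij}(c_{jkl})/c_{jkl}$. So $\beta$ changes by $\gamma\mapsto\zeta\cup\dlog\gamma$. By Step 1 and \eqref{e-serre}, every homomorphism $H^2(\cU_1)/p\to k$ has this form. Hence a suitable $\zeta$ makes $\beta$ vanish.

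\emph{Step 4: line bundles.} There is an exact sequence
$$\Pic(X_m)\to\Pic(R_m)\to H^2(\cU_m)\to H^2(X_m,\mathbb G_m).$$
Compare it with the same sequence for $m=1$. Since $H^2(X,\mO_X)=0$, reduction is surjective on the first term and injective on the last. It is bijective on the third by \eqref{e-ind}. Hence $\Pic(R_m)\to\Pic(R)$ is surjective. It is injective because $H^1(R,\mO_R)=0$.

An ample line bundle on $X$ lifts compatibly to all $X_m$. Grothendieck's existence theorem now algebraizes the pair and the line bundles.
\end{proof}

\subsection{Lifting the action}

\begin{lem}\label{l-equiv}
Let $(X,R)$ be as in Proposition \ref{p-action}, and let $(\cX,\cR)$ be any projective lifting over $W$. Let $(Y,S)$ be its geometric generic fibre. Then:
\begin{enumerate}
\item $H^i(Y,\mO_Y)=0$ for $i>0$, the divisor $S$ is connected, and $\omega_S\cong\mO_S$;
\item a cyclic group of order $p$ acts faithfully on $Y$, fixes $S$ pointwise, and acts trivially on $H^q(Y,T_Y(-\log S))$ for all $q$.
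\end{enumerate}
\end{lem}

\begin{proof}
The first two assertions of (1) follow from semicontinuity. Since $H^1(X,\mO_X)=0$, the line bundle $\omega_{\cX/W}(\cR)$ is trivial, which gives the third.

We extend the action of $\mu_p$ to each $(X_m,R_m)$ by induction. Locally there are homogeneous \'etale coordinates, one of which defines the divisor. So equivariant liftings exist locally and are locally isomorphic. The usual \v Cech argument then puts the equivariant obstruction in $H^2(T_X(-\log R))^{\mu_p}$, and shows that equivariant liftings form a torsor under $H^1(T_X(-\log R))^{\mu_p}$. By Proposition \ref{p-action}(3), these groups are the whole cohomology groups. Thus every lifting of $(X_m,R_m)$ is isomorphic to an equivariant one. By Grothendieck's existence theorem, $\mu_p$ acts on $(\cX,\cR)$.

For $i\neq0$, consider the summands of weight $i$ of $\mO_{\cR}$ and of the perfect complex $R\Gamma(\cX,T_{\cX/W}(-\log\cR))$. They vanish modulo $p$, so they vanish. Likewise the conormal bundle of $\cR$ has weight $1$. On the geometric generic fibre $\mu_p$ is cyclic of order $p$, and (2) follows.
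\end{proof}

\section{Automorphisms of prime order in characteristic zero}\label{s-zero}

We now study the varieties produced by Lemma \ref{l-equiv}.

\begin{prop}\label{p-zero}
Let $Y$ be a smooth projective variety of dimension $n\geq3$ over an algebraically closed field of characteristic zero, with $H^i(Y,\mO_Y)=0$ for $i>0$. Let $S\subset Y$ be a smooth connected divisor with $H^0(S,\omega_S)\neq0$, and let $N$ be its normal bundle. Suppose that a group $G$ of prime order $p$ acts faithfully on $Y$, fixes $S$ pointwise, and acts trivially on $H^q(Y,T_Y(-\log S))$ for $q=0,1$.
\begin{enumerate}
\item If $p$ is odd, then $H^0(S,N^j)=0$ for $1\leq j\leq p-1$.
\item If $p=2$, then $h^0(S,N)\leq1$.
\end{enumerate}
\end{prop}

\begin{proof}
Identify the characters of $G$ with $\Z/p$ so that the conormal bundle of $S$ has weight $1$. Let $L=\mO_Y(S)$, with canonical section $w$. Linearize $L$ so that $w$ has weight $1$; then $N=L|_S$ has weight $0$. Put $\cB=\bigoplus_{m\in\Z}L^m$. Since $w^t\cB/w^{t+1}\cB$ has weight $t$, we have the following rule.
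\begin{itemize}
\item[$(*)$] A nonzero homogeneous rational section of $\cB$ of weight $i$ has order congruent to $i$ modulo $p$ along $S$.
\end{itemize}
Let $Z=Y/G$, and let $B\cong S$ be the image of $S$. Let $\cA=\bigoplus_m\cA_m$ be the sheaf of $G$-invariants of $\cB$ on $Z$, and put $A_m=H^0(Z,\cA_m)$. The sheaf $\cA_p$ is invertible, and $f=w^p\in A_p$ has divisor $B$.

\emph{Step 1: let $1\leq j\leq p-1$ and $a_0\in H^0(S,N^j)$. Then there is a derivation $\theta$ of $\cA$ of degree $j-p$, depending linearly on $a_0$, such that $\theta(f)|_S=pa_0$.}

Let $\cD$ be the sheaf of derivations of $\cB$ of degree zero which preserve the ideal $(w)$. It is an extension of $T_Y(-\log S)$ by $\mO_Y$. So $H^0(\cD)$ and $H^1(\cD)$ have weight zero. The bundle $\cD|_S$ is filtered by $T_S$ and two copies of $\mO_S$, so it also has weight zero. It has a canonical section $\kappa$, which acts as zero on $\cB/w\cB$ and satisfies $\kappa(w)/w=1$.

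The sheaf $\cD(jS)/\cD$ is filtered by the sheaves $w^{-i}N^i\otimes\cD|_S$ for $1\leq i\leq j$. These have the distinct nonzero weights $-i$. Taking parts of weight $-j$, we obtain
$$H^0(Y,\cD(jS))_{-j}\cong H^0(S,w^{-j}N^j\otimes\cD|_S).$$
Let $\delta$ correspond to $w^{-j}a_0\kappa$, and set $\theta=w^{j-p}\delta$. This is a $G$-invariant derivation of $\cB[w^{-1}]$ of degree $j-p$.

Since $\kappa$ kills $\cB/w\cB$, we have $\delta(\cB)\subset w^{1-j}\cB$. Hence $\theta(\cB)\subset w^{1-p}\cB$, and $(*)$ gives $\theta(\cA)\subset\cA$. Finally, $\kappa(w)/w=1$ gives $\theta(f)|_S=pa_0$.

\emph{Step 2: if the proposition fails, we can choose $a_0\neq0$ so that $a=\theta(f)$ satisfies $\theta(a)=0$.}

Suppose that $p$ is odd. Take $j\geq1$ minimal with $H^0(S,N^j)\neq0$, and take any $a_0\neq0$. We have $A_i=0$ for $i<0$. For $0<i<j$, an element of $A_i$ vanishes on $S$. By $(*)$ it is divisible by $f$, so it is zero. Now $\theta(a)\in A_{2j-p}$, where $2j-p$ is nonzero and less than $j$. Thus $\theta(a)=0$.

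If $p=2$, take $j=1$. Then $a_0\mapsto\theta(\theta(f))\in A_0$ is a quadratic form on a space of dimension at least two, so it has a nontrivial zero.

\emph{Step 3: the leaves of $\theta$ are algebraic.}

The derivation $\theta\colon\mO_Z\to\cA_{j-p}$ defines a foliation of rank one on $Z$. If $g$ is a local generator of $\cA_p$, then $\theta(f/g)\equiv a/g$ modulo $f$. So the foliation is generically transverse to $B$.

Multiplication gives a nonzero map $\cA_{j-p}^{\otimes p}\to\mO_Z((j-p)B)$. Hence $\cA_{j-p}$ has negative degree on a general complete intersection curve. Such a curve lies in the smooth locus of $Z$ and of the foliation, and the tangent sheaf of the foliation is ample on it. By the theorem of Bogomolov and McQuillan (\cite{BM16}, \cite[Theorem 1]{KST07}), all leaves which meet the curve are algebraic.

We obtain a dominant rational map $\pi\colon Z\dashrightarrow Q$ whose general fibres are the leaves, with $\dim Q=n-1$. By transversality, $B$ dominates $Q$.

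\emph{Step 4: $\pi|_B$ is birational.}

Let $E\subset Z$ be the divisor of $a^p$, and let $\ell$ be the closure of a general leaf. As $B\not\subset E$, it is enough to show that $\ell\setminus E$ meets $B$ in a single point.

Let $P=\Spec_Z\cA$. It is finite over the $\mathbb G_m$-torsor $\Spec_Z\bigoplus_m\cA_{pm}$. The quotient of the closed subscheme $\{a=1\}\subset P$ by $\mu_j\subset\mathbb G_m$ is $Z\setminus E$. Let $\Gamma$ be the normalization of an irreducible component of the preimage of $\ell$ in $\{a=1\}$. Then $\Gamma$ maps onto $\ell\setminus E$.

Since $\theta(a)=0$ and $\ell$ is invariant, $\theta$ is tangent to this component. It lifts to $\Gamma$ by Seidenberg's theorem \cite{Sei66}. On $\Gamma$ we have $\theta(f)=a=1$. So $f\colon\Gamma\to\mathbb A^1$ is \'etale and $\theta=d/df$.

We show that $f$ is proper. Let $z$ be a point of the smooth completion of $\Gamma$ which is not in $\Gamma$. Let $g$ generate $\cA_p$ near the image of $z$ in $Z$. There the functions $a^p/g^j$ and $\theta(g)^p/g^j$ are regular. Since $a=1$ on $\Gamma$, the first gives $\ord_zg\leq0$. If $\ord_z g=0$, then $z$ would map to the $\mathbb G_m$-torsor, hence to $P$, and so would lie in $\Gamma$. Therefore $\ord_zg<0$. The second function gives
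$$\ord_z\theta(g)\geq\frac jp\ord_zg>\ord_zg.$$
As $dg=\theta(g)\,df$ and $\ord_z(dg)=\ord_zg-1$, we get $\ord_z(df)<-1$. So $f$ has a pole at $z$.

Thus $f\colon\Gamma\to\mathbb A^1$ is finite and \'etale, hence an isomorphism. It has exactly one zero, which proves Step 4.

We have found a dominant rational map $Y\dashrightarrow S$. Pulling back a nonzero section of $\omega_S$ gives $H^0(Y,\Omega^{n-1}_Y)\neq0$. By Hodge symmetry, this contradicts $H^{n-1}(Y,\mO_Y)=0$.
\end{proof}

\section{Vanishing of differential forms}\label{s-main}

\subsection{Threefolds}
We can now prove Theorem \ref{t-main}, in a more precise form.

\begin{thm}\label{t-threefolds}
Let $X$ be a smooth projective globally $F$-regular threefold over $k$ which is not superior. Then $p\leq7$ and $-K_X$ is not nef. If $p$ is odd, then moreover $h^0(X,-jK_X)=1$ for $1\leq j\leq p-1$.
\end{thm}

\begin{proof}
By Lemma \ref{l-forms}, $H^0(X,\Omega^2_X)\neq0$. Let $R$ be the divisor given by Proposition \ref{p-action}, and let $N_R$ be its normal bundle. The restriction sequences give
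\begin{equation}\label{e-restr}
1\leq h^0(X,-mK_X)\leq1+\sum_{j=1}^mh^0(R,N_R^j).
\end{equation}
Since $-K_X$ is big, so is $N_R$.

The pair $(X,R)$ satisfies the hypotheses of Theorem \ref{t-lift}. Let $(Y,S)$ be the geometric generic fibre of the resulting lifting. Then $S$ is a K3 surface. Its normal bundle $N$ is the extension of $N_R$. By Lemma \ref{l-equiv}, Proposition \ref{p-zero} applies to $(Y,S)$.

Every line bundle on $R$ extends to $S$, and ample bundles extend to ample bundles. An irreducible curve on $R$ has square at least $-2$ and positive degree, so its extension is effective by Riemann--Roch. Hence effective classes extend to effective classes. By Kodaira's lemma, $N$ is big.

By Lemma \ref{l-K3}, $H^0(S,N^j)\neq0$ for some $1\leq j\leq8$. Proposition \ref{p-zero}(1) then forces $p\leq7$.

If $-K_X$ were nef, then $N^2=(-K_X)^3>0$. Riemann--Roch would give $h^0(S,N)\geq3$, which contradicts Proposition \ref{p-zero} for every $p$.

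Finally, let $p$ be odd and $1\leq j\leq p-1$. Then $N^j$ is not effective by Proposition \ref{p-zero}(1), so neither is $N_R^j$. The last assertion follows from \eqref{e-restr}.
\end{proof}

\begin{remark}
To reach $p=7$ in this way, one would need Lemma \ref{l-K3} with $j\leq6$. That is false for the pullback of $\mO(1)$, rounded down, to the minimal resolution of a general K3 surface of degree $36$ in $\mathbb P(7,8,9,12)$.
\end{remark}

\subsection{Fano varieties}
When $-K_X$ is ample, a vanishing theorem replaces Theorem \ref{t-lift}, and the argument works in every dimension.

\begin{thm}\label{t-fano}
Let $X$ be a smooth globally $F$-regular Fano variety of dimension $n$ over $k$. If $3\leq n\leq2p-2$, then $H^0(X,\Omega^{n-1}_X)=0$. In particular, a smooth globally $F$-regular Fano fourfold in odd characteristic is superior if and only if it has no nonzero two-form.
\end{thm}

\begin{proof}
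The inequalities imply that $p$ is odd. Suppose that $H^0(X,\Omega^{n-1}_X)\neq0$, and let $R$ be given by Proposition \ref{p-action}. The space $H^2(X,T_X(-\log R))$ is dual to $H^{n-2}(X,\Omega^1_X(\log R)(-R))$, which vanishes by Theorem \ref{t-facts}(3). Also $H^2(X,\mO_X)=0$. So $(X,R)$ has a projective lifting over $W$.

Let $(Y,S)$ be its geometric generic fibre. The normal bundle $N$ of $S$ is ample, and $\omega_S\cong\mO_S$. By Lemma \ref{l-equiv}, Proposition \ref{p-zero} and Kodaira vanishing, the polynomial $j\mapsto\chi(S,N^j)$ vanishes at $1,\dots,p-1$. By Serre duality it also vanishes at $-1,\dots,-(p-1)$. Its degree is $n-1$, so $n-1\geq2p-2$, a contradiction.

The statement on fourfolds now follows from Lemma \ref{l-forms}.
\end{proof}

\begin{thebibliography}{GLP15}

\bibitem[ABR02]{ABR02} S.~Alt{\i}nok, G.~Brown and M.~Reid, \emph{Fano 3-folds, K3 surfaces and graded rings}, Contemp. Math. \textbf{314} (2002), 25--53.

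\bibitem[AM77]{AM77} M.~Artin and B.~Mazur, \emph{Formal groups arising from algebraic varieties}, Ann. Sci. \'Ecole Norm. Sup. \textbf{10} (1977), 87--131.

\bibitem[AZ21]{AZ21} P.~Achinger and M.~Zdanowicz, \emph{Serre--Tate theory for Calabi--Yau varieties}, J. Reine Angew. Math. \textbf{780} (2021), 139--196.

\bibitem[BK05]{BK05} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.

\bibitem[BM16]{BM16} F.~Bogomolov and M.~McQuillan, \emph{Rational curves on foliated varieties}, in Foliation theory in algebraic geometry, Springer, 2016, 21--51.

\bibitem[BT24]{BT24} L.~Brantner and L.~Taelman, \emph{Deformations and lifts of Calabi--Yau varieties in characteristic $p$}, preprint, 2024.

\bibitem[CC08]{CC08} J.~A.~Chen and M.~Chen, \emph{An optimal boundedness on weak $\mathbb Q$-Fano 3-folds}, Adv. Math. \textbf{219} (2008), 2086--2104.

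\bibitem[DI87]{DI87} P.~Deligne and L.~Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. \textbf{89} (1987), 247--270.

\bibitem[GLP15]{GLP15} Y.~Gongyo, Z.~Li, Zs.~Patakfalvi, K.~Schwede, H.~Tanaka and R.~Zong, \emph{On rational connectedness of globally $F$-regular threefolds}, Adv. Math. \textbf{280} (2015), 47--78.

\bibitem[Ill79]{Ill79} L.~Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. \textbf{12} (1979), 501--661.

\bibitem[IY26]{IY26} R.~Ishizuka and S.~Yoshikawa, \emph{Hodge--Tate splitting and Akizuki--Nakano vanishing in positive characteristic}, arXiv:2609.00567.

\bibitem[JLR26]{JLR26} E.~Jovinelly, B.~Lehmann and E.~Riedl, \emph{Globally $F$-regular varieties are rationally chain connected}, arXiv:2611.25068.

\bibitem[Kol95]{Kol95} J.~Koll\'ar, \emph{Nonrational hypersurfaces}, J. Amer. Math. Soc. \textbf{8} (1995), 241--249.

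\bibitem[KST07]{KST07} S.~Kebekus, L.~Sol\'a Conde and M.~Toma, \emph{Rationally connected foliations after Bogomolov and McQuillan}, J. Algebraic Geom. \textbf{16} (2007), 65--81.

\bibitem[KT]{KT} T.~Kawakami and H.~Tanaka, \emph{Liftability and vanishing theorems for Fano threefolds in positive characteristic I, II}, preprints.

\bibitem[LT26]{LT26} B.~Lehmann and S.~Tanimoto, \emph{Geometric Manin's conjecture in characteristic $p$}, arXiv:2601.09227.

\bibitem[Mil80]{Mil80} J.~S.~Milne, \emph{\'Etale cohomology}, Princeton University Press, 1980.

\bibitem[Pet25]{Pet25} A.~Petrov, \emph{Decomposition of de Rham complex for quasi-$F$-split varieties}, preprint, 2025.

\bibitem[Rei87]{Rei87} M.~Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. \textbf{46} (1987), 345--414.

\bibitem[Sei66]{Sei66} A.~Seidenberg, \emph{Derivations and integral closure}, Pacific J. Math. \textbf{16} (1966), 167--173.

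\bibitem[Smi00]{Smi00} K.~E.~Smith, \emph{Globally $F$-regular varieties: applications to vanishing theorems for quotients of Fano varieties}, Michigan Math. J. \textbf{48} (2000), 553--572.

\bibitem[SS10]{SS10} K.~Schwede and K.~E.~Smith, \emph{Globally $F$-regular and log Fano varieties}, Adv. Math. \textbf{224} (2010), 863--894.

\bibitem[Wah83]{Wah83} J.~M.~Wahl, \emph{A cohomological characterization of $\mathbb P^n$}, Invent. Math. \textbf{72} (1983), 315--322.

\end{thebibliography}

\end{document}
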